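\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,a4wide}
\def\dbar{\bar\partial}
\def\ddbar{\partial\dbar}
\def\X{{\mathcal X}}
\def\LL{{\mathcal L}}
\def\K{{\mathcal K}}
\def\A{{\mathcal A}}
\def\J{{\mathcal J}}
\def\D{{\mathcal D}}
\def\uu{{\mathbf u}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[]{Sharp lower bounds for the curvature of direct image bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndtsson proved that the direct image of the relative canonical bundle,
twisted by a semipositive line bundle that is positive on fibers, has strictly
positive curvature wherever the Kodaira-Spencer class is nonzero. We ask how
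large the curvature then has to be. We bound its least eigenvalue from below by
an exponential inequality with best possible exponent, and extend the inequality
to singular metrics. For each given family we compute the exact exponential
rate. It is governed by totally geodesic divisors, and when there are none the
bound is polynomial. Over a base of higher dimension we determine on which
tensors the Kodaira-Spencer map forces strict Nakano positivity.
\end{abstract}

\maketitle

\section{Introduction}

Consider a proper holomorphic submersion $p:\X\to Y$ with connected fibers $X_t$
of dimension $n$, and a line bundle $\LL$ over $\X$ with a metric $\phi$ of
curvature $\theta=i\ddbar\phi\geq0$. The spaces $E_t=H^0(X_t,K_{X_t}+\LL)$ with
their $L^2$-norms form a hermitian bundle $E$, whose curvature $\Theta$ is
Nakano semipositive if $\X$ is K\"ahler, \cite{B1}. Until Theorem 1.4 the base
is a disk. We write $X=X_0$, $L=\LL|_X$, $M=K_X+L$, and assume $E_0\neq0$.

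Fix a metric $\psi$ on $L$ with $\omega=i\ddbar\psi>0$, and put
$\omega_k=\omega^k/k!$. We call $\phi$ {\it admissible} if it is smooth and
semipositive in some neighbourhood of $X$ and restricts to $\psi$ on $X$. The
least eigenvalue of $\Theta$ at $0$ is then denoted $\lambda(\phi)$.

By a {\it lift} we mean a $(1,0)$-vector field $V$ along $X$ with
$dp(V)=\partial/\partial t$. For smooth $V$, the forms $\dbar V$ represent the
Kodaira-Spencer class $\K$. Let $V_\phi$ be the lift that is $\theta$-orthogonal
to $X$, and put $k^\phi=\dbar V_\phi$ and $c(\phi)=|V_\phi|^2_\theta$. The main
theorem of Berndtsson's paper \cite{B2} is the formula
\be\label{B}
\langle\Theta u,u\rangle=\int_Xc(\phi)|u|^2\omega_n
+\langle(\Box'+1)^{-1}\eta,\eta\rangle,\qquad \eta=k^\phi.u,
\ee
with its consequence that $\lambda(\phi)>0$ if $\K\neq0$. Here $|u|$ is the
pointwise norm, the dot is contraction, and $\Box'$ is the Laplacian of the
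$(1,0)$-part of the Chern connection.

The formula gives no lower bound in terms of $\K$, since $k^\phi$ may
concentrate near the zeros of $u$. It has been extended to vector bundles and
higher direct images in \cite{LY}, \cite{N} and \cite{BPW}. Cao, Guenancia and
P\u aun, \cite{CGP}, bound the curvature below by the first term of \eqref{B}
for metrics with analytic singularities. More is known for certain canonical
metrics. When $\phi$ is K\"ahler-Einstein on fibers, Schumacher, \cite{S},
bounds $\Theta$ below by a multiple of the Weil-Petersson form. For fixed-point
metrics on pluricanonical direct images, Fu and Xiao, \cite{FX}, bound the
curvature below by a multiple of its trace.

One would hope for an estimate $\lambda(\phi)\geq c\|\K\|^2$, with $c$ depending
only on $(X,L,\psi)$. By Theorem 1.4 below this fails for every $\K\neq0$ as
soon as $L$ is sufficiently ample. Some measure of the size of $\phi$ in the
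horizontal direction must therefore enter. We use
$$
I(\phi)=\min_V\int_X\left(|V|^2_\theta+|\dbar V|^2\right)\omega_n
=\int_Xc(\phi)\,\omega_n+\langle(\Box+1)^{-1}k^\phi,k^\phi\rangle,
$$
where $V$ runs over smooth lifts and $\Box$ is the $\dbar$-Laplacian. Next, for
a continuous function $b>0$ on $X$ we define a norm on cohomology by
$$
\|\K\|_b=\inf_{k\in\K}\int_X|k|\sqrt b\;\omega_n,
$$
and we omit the subscript when $b=1$. Finally, let
$\mu_u=2\pi[u=0]\wedge\omega_{n-1}$ for $u\neq 0$ in $E_0$, the zeros being
counted with multiplicity. These measures all have mass
$$
d=2\pi\int_Xc_1(M)\wedge\omega_{n-1}.
$$

\begin{thm}
There is a constant $c>0$, depending only on $(X,L,\psi)$, such that if
$\K\neq0$ and $\phi$ is admissible, then
\be\label{main}
\lambda(\phi)\geq c\,\|\K\|^2\exp\left(-\frac{d\,I(\phi)}{\|\K\|^2}\right).
\ee
If $M$ has no base points, and $\beta=\sum|u_a|^2$ for an orthonormal basis
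$u_a$ of $E_0$, then moreover $\tr\Theta\geq c\|\K\|_\beta^2$ and
\be\label{trace}
\lambda(\phi)\geq c\,\|\K\|_\beta^2
\exp\left(-\frac{d\,\tr\Theta}{\|\K\|_\beta^2}\right).
\ee
Both \eqref{main} and \eqref{trace} are sharp in every dimension: for each there
is a family, and a sequence of admissible metrics with $\lambda(\phi)\to0$,
for which the opposite inequality holds with another value of $c$.
\end{thm}

Thus one eigenvalue can be small only if another is large. In the sharp
examples the least eigenvalue is exponentially small in the largest one.

We next fix the family and ask for the best bound in that family. Put
$$
\lambda_R=\inf\{\lambda(\phi):\ \phi\text{ admissible},\ I(\phi)\leq R\}.
$$
Let $\grad f$ be the $(1,0)$-vector field obtained by raising the index of
$\dbar f$, and let $\D=\dbar\grad$. The form $k^\phi$ is independent of $\phi$
modulo the range of $\D$. Define
\be\label{gamma}
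\gamma=\inf\left\{\int|r|^2d\mu_u:\ \ r\mu_u=k^\phi-\D f\right\}.
\ee
Here $u$ runs over $E_0\setminus\{0\}$, $f$ over distributions, and $r$ over
sections of $\Lambda^{0,1}\otimes T_X$ in $L^2(\mu_u)$. Measures are viewed as
generalized functions by means of $\omega_n$, and $\inf\emptyset=\infty$.

\begin{thm}
Assume $\K\neq0$. Then
$$
\lim_{R\to\infty}\frac1R\log\frac1{\lambda_R}=\frac1\gamma.
$$
Any $r$ occurring in \eqref{gamma} is carried by those components of $\{u=0\}$
whose regular part is totally geodesic. If $n\geq2$ and no divisor in $|M|$ has
such a component, there is a number $N$ such that
$$
\lambda(\phi)\geq(2+I(\phi))^{-N}
$$
for all admissible $\phi$.
\end{thm}

On a Riemann surface every point counts as totally geodesic, whereas a simple
abelian variety of dimension at least two, with a flat metric, has no totally
geodesic divisor. We do not determine the best value of $N$.

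Since $I(\phi)$ involves only an $L^1$-norm of $\theta$, the inequality
\eqref{main} makes sense for any positive current. In the next theorem there is
no assumption on the singularities of $\phi$, and $\LL$ need not be relatively
ample. The subscript $ac$ denotes the density of the absolutely continuous part
of a measure, with respect to $i\,dt\wedge d\bar t$.

\begin{thm}
Let $p$ be projective, let $\omega$ be any K\"ahler form on $\X$ and let $\psi$
be any smooth metric on $\LL$. Let $\phi\leq\psi$ be a singular metric with
$\theta\geq0$ and $i\ddbar(\phi|_{X_t})\geq\omega$ for almost all $t$, and put
$E=p_*((K_{\X/Y}+\LL)\otimes\mathcal I(\phi))$. For a smooth lift $V$, defined on
all of $\X$, let
$$
I(t)=\left(p_*\left[(|V|^2_\theta+|\dbar_{X_t}V|^2)\,\omega_n\wedge
i\,dt\wedge d\bar t\,\right]\right)_{ac}.
$$
Then for each holomorphic section $\xi\not\equiv0$ of $E^*$, and almost all $t$
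with $\K_t\neq0$,
$$
\left(i\ddbar\log\|\xi\|^2_\phi\right)_{ac}\geq
c_t\,\frac{\|\xi\|^2_\phi}{\|\xi\|^2_\psi}\,\|\K_t\|^2
\exp\left(-\frac{d\,I(t)}{\|\K_t\|^2}\right)>0.
$$
The norms of $\xi$ are dual to the two $L^2$-norms on $E_t$, and $c_t$ depends
only on the restrictions of $\omega$, $\LL$ and $\psi$ to $X_t$.
\end{thm}

Our last result concerns strict Nakano positivity, which was set aside in
\cite{B2}. Let the base be a polydisk with coordinates $t_1,\dots,t_m$. Let $\A$
be the Atiyah bundle of first order differential operators on $L$, an extension
of $T_X$ by $\mathcal O_X$. The direction $\partial/\partial t_j$ has a
Kodaira-Spencer class $\hat\K_j\in H^1(X,\A)$ for the pair $(X,L)$, which maps
to the class $\K_j$ for $X$. Given $\uu=\sum\partial/\partial t_j\otimes u_j$,
let $\J_\uu\subset\mathcal O(M)$ be the subsheaf generated by the $u_j$.

\begin{thm}
Let $\uu\neq0$ be an element of $T_0Y\otimes E_0$.

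1. The infimum of the Nakano form $\langle\Theta\uu,\uu\rangle$ over all
admissible metrics is $\|\sum\K_j.u_j\|_{L^2}^2$, the squared norm of the
harmonic representative in $H^{n-1,1}(X,L)$.

2. We have $\langle\Theta\uu,\uu\rangle>0$ for all admissible metrics if and only
if
$$
\sum\hat\K_j\otimes u_j\neq0\quad\text{in }H^1(X,\A\otimes\J_\uu).
$$
\end{thm}

The quantity in part 1 is the one in Griffiths' formula for the untwisted case,
\cite{G}. That it is a lower bound is contained in \cite{B1}; what is new is that
it cannot be improved. It vanishes for high powers of $L$, by Serre's theorem.
For a decomposable tensor $\J_\uu\simeq\mathcal O_X$, so part 2 contains
Berndtsson's strict positivity theorem. We shall see that for high powers of
$L$ an injective Kodaira-Spencer map forces positivity on generic tensors of
rank at most $n$, but not on generic tensors of higher rank.

Section 2 collects the tools. The inequalities of Theorem 1.1 are proved in
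section 3, and Theorem 1.3 in section 4. Section 5 contains the proof of Theorem
1.2 and the sharp examples, and section 6 the proof of Theorem 1.4.

\section{Background material}

\subsection{The curvature as a minimum}
Norms are normalized so that $\partial/\partial z$ and $dz$ have length one for
$i\,dz\wedge d\bar z$. An $\LL$-valued $(n,0)$-form on $\X$ that restricts to $u$
on $X$ is, along $X$, the same thing as a section $W$ of $T_\X|_X\otimes M$ with
$dp(W)=\partial/\partial t\otimes u$. Where $u\neq0$, $W/u$ is a lift. In this
language, formula (2.1) and Lemma 2.1 of \cite{B2} give the following.

\begin{prop}[Berndtsson]
Let $\phi$ be smooth and semipositive, and let $\omega$ be any K\"ahler form on
$\X$. Then, with norms defined by $\phi$ and $\omega$,
\be\label{min}
\langle\Theta u,u\rangle=\min_W\int_X\left(|W|^2_\theta+|\dbar W|^2\right)\omega_n,
\ee
the minimum being taken over smooth $W$ as above.
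\end{prop}

Indeed, the quoted formula bounds the curvature from above by the integral for
every $W$, and the lemma provides a $W$ giving equality. For admissible $\phi$ we
use the K\"ahler form $\theta+i\,dt\wedge d\bar t$, which restricts to
$i\ddbar\psi$ on $X$. If $\varphi$ is a local weight of $\phi$, then
\be\label{pyth}
V_\phi=\frac{\partial}{\partial t}-\grad\frac{\partial\varphi}{\partial t},
\qquad |V|^2_\theta=c(\phi)+|V-V_\phi|^2
\ee
for any lift $V$. Hence the forms $k^\phi$ of two admissible metrics differ by
$\D f$ for a smooth function $f$. After lowering the vector index, $\D f$ is the
$(0,2)$-part of the Hessian of $f$, so $\D f$ and $k^\phi$ are {\it symmetric}
tensors.

\subsection{Changing the metric off the fiber}
Here the base has dimension $m$. For a smooth metric that restricts to $\psi$,
let $V_j$ be the lift of $\partial/\partial t_j$ that is $\theta$-orthogonal to
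the fibers, and let $c_{j\bar k}=\langle V_j,V_k\rangle_\theta$. Near $X$,
$\theta\geq0$ if and only if $(c_{j\bar k})\geq0$.

\begin{lma}
Given such a metric and smooth complex functions $f_j$ on $X$, there is an
admissible metric whose orthogonal lifts along $X$ are $V_j-\grad f_j$, and for
which $c_{j\bar k}=0$ on $X$.
\end{lma}

\begin{proof}
Functions on $X$ are extended smoothly in any way. Adding
$2\,{\rm Re}\sum t_jf_j$ to the metric produces the required lifts. Then
subtracting $\sum t_j\bar t_kc_{j\bar k}$ makes $c_{j\bar k}$ vanish on $X$, so
that
$$
c_{j\bar k}=\sum_l\left(t_la_{jlk}+\bar t_l\overline{a_{klj}}\right)+O(|t|^2),
\qquad a_{jlk}=V_l(c_{j\bar k})|_X.
$$
Along $X$ the $V_j$ now lie in the kernel of $\theta$. The bracket terms in
$d\theta(V_j,V_l,\bar V_k)=0$ therefore vanish, and we get $a_{jlk}=a_{ljk}$.
Because of this symmetry, subtracting ${\rm Re}\sum t_jt_l\bar t_ka_{jlk}$
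gives $c_{j\bar k}=O(|t|^2)$. Adding a large multiple of $|t|^4$ then makes
$(c_{j\bar k})\geq0$ near $X$. Only the first step changes the lifts along $X$.
\end{proof}

\subsection{Cut-off functions}
In this subsection $\omega$ is any K\"ahler form on $X$ and $\psi$ is any smooth
metric on $L$. For $u\in H^0(X,M)$ of $L^2$-norm one, and $\Lambda>0$, put
$$
h=\log\frac{\max|u|^2}{|u|^2},\qquad h_\Lambda=\min(h,\Lambda).
$$
These truncated logarithms are modelled on the test functions of Moser, \cite{Mo}.

\begin{lma}
With $C$ depending only on $(X,\omega,L,\psi)$, and for any smooth $\tau$,
\begin{gather}
\int_Xh^2\omega_n\leq C,\label{ha}\\
\left|\int_X\tau|\dbar h_\Lambda|^2\omega_n-\Lambda\int\tau\,d\mu_u\right|
\leq C\|\tau\|_{C^2},\label{hb}\\
\int_{h<\Lambda}(\Lambda-h+|\dbar h|)^2\,|u|^{-2}\omega_n\leq Ce^\Lambda.\label{hc}
\end{gather}
\end{lma}

\begin{proof}
If $\varrho$ is the curvature form of $M$, then $i\ddbar h=\varrho-2\pi[u=0]$.
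So $-h$ is $\varrho$-plurisubharmonic with maximum $0$, and such functions are
uniformly bounded in $L^2$. This is \eqref{ha}. Next,
\begin{align*}
i\partial h_\Lambda\wedge\dbar h_\Lambda
&=(\Lambda-h_\Lambda)\varrho+\tfrac12 i\ddbar(\Lambda-h_\Lambda)^2\\
&=2\pi\Lambda[u=0]-h_\Lambda\varrho
+i\ddbar\left(\Lambda(h-h_\Lambda)+\tfrac12h_\Lambda^2\right).
\end{align*}
The function in the last parenthesis lies between $0$ and $h^2/2$, so
integration against $\tau\omega_{n-1}$ gives \eqref{hb}. By Stokes' formula,
$$
\int_{h<\Lambda}|\dbar h|^2e^h\omega_n
=\int_X(e^\Lambda-e^{h_\Lambda})\,\varrho\wedge\omega_{n-1}\leq Ce^\Lambda.
$$
Since $|u|^{-2}\leq Ce^h$, and $(\Lambda-h)^2e^h\leq e^\Lambda$ where
$h<\Lambda$, we get \eqref{hc}.
\end{proof}

If $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ near $0$ and $\chi=0$ on
$[1,\infty)$, the functions $\chi_\nu=\chi(h/\nu)$ vanish near the zeros of $u$.
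By \eqref{hb} they tend to $1$ in the Sobolev space $H^1$.

\section{The smooth case}

By \eqref{min}, a small eigenvalue gives a lift that is almost holomorphic away
from the zeros of $u$. We glue it to a second lift near the zeros, and so obtain
a small representative of $\K$. The next proposition is stated in the generality
needed in section 4.

\begin{prop}
Let $\omega$, $\psi$ and $u$ be as in section 2.3. Let $b>0$ be continuous and
let $\epsilon>0$. Let $V_0$ be a smooth lift, and let $V$ be a lift over
$\{u\neq0\}$ with $V$ and $\dbar V$ in $L^2_{loc}$. Assume $|V-V_0|\leq F+G$,
where $F,G\geq0$, and put
$$
I=\int_X(F^2+\epsilon|\dbar V_0|^2)\,b\,\omega_n,\qquad
\lambda=\int_X(G^2+|\dbar V|^2)|u|^2\omega_n.
$$
Then for all real $\Lambda$
\be\label{key}
(\Lambda-C)\|\K\|_b^2\leq d\,I+e^\Lambda\lambda,
\ee
where $C>0$ depends only on $(X,\omega,L,\psi,b,\epsilon)$.
\end{prop}

\begin{proof}
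Write $\kappa=\|\K\|_b$. By regularization,
$\kappa\leq\int|\dbar V'|\sqrt b\,\omega_n$ for any lift $V'$ with $V'$ and
$\dbar V'$ in $L^2(X)$. If $d=0$, then $u$ has no zeros and spans $H^0(X,M)$.
Taking $V'=V$ we get $\kappa^2\leq e^C\lambda$, and \eqref{key} follows since
$e^x\geq x$.

Let $d>0$. We may assume $\Lambda>0$. Take
$V'=V_0+(1-h_\Lambda/\Lambda)(V-V_0)$, so that
$$
\Lambda\dbar V'=h_\Lambda\dbar V_0+(\Lambda-h_\Lambda)\dbar V
-\dbar h_\Lambda\otimes(V-V_0).
$$
By Cauchy's inequality and Lemma 2.3,
\begin{align*}
\Lambda\kappa&\leq\int_X(h|\dbar V_0|+|\dbar h_\Lambda|F)\sqrt b\,\omega_n
+\int_{h<\Lambda}\left((\Lambda-h)|\dbar V|+|\dbar h|G\right)\sqrt b\,\omega_n\\
&\leq\sqrt{(\Lambda+C_1)\,d\,I}+C_1\sqrt{e^\Lambda\lambda}.
\end{align*}
Multiplying by $2\kappa$ and using $2xy\leq x^2+y^2$ twice, we find
$$
2\Lambda\kappa^2\leq(\Lambda+C_1)\kappa^2+d\,I+C_1^2\kappa^2+e^\Lambda\lambda,
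$$
which is \eqref{key}.
\end{proof}

The choice $\Lambda=C+1+dI/\|\K\|_b^2$ turns \eqref{key} into
\be\label{opt}
\lambda\geq e^{-C-1}\|\K\|_b^2\exp(-d\,I/\|\K\|_b^2).
\ee
Now let $\phi$ be admissible, let $u$ be a unit eigenvector for $\lambda(\phi)$,
and let $V=W/u$, where $W$ is the minimizer in \eqref{min}. Since $V-V_0$ is
vertical, we can take $F=|V_0|_\theta$ and $G=|V|_\theta$. Then
$\lambda=\lambda(\phi)$, and with $b=\epsilon=1$ and the best choice of $V_0$ we
obtain \eqref{main}.

For \eqref{trace} we choose $V_0$ differently. Let $W_a$ be the minimizer for
$u_a$, and let $v_a$ be the smooth section of $-M$ given in local frames by
$\bar u_a/\sum_l u_l\bar u_l$. Then $\sum u_av_a=1$, so $V_0=\sum v_aW_a$ is a
lift and $\sum u_a\dbar v_a=0$. The sections $w_a=W_a-u_aV_0$ are vertical and
$\sum v_aw_a=0$. Therefore
$$
\sum|W_a|^2_\theta=\beta|V_0|^2_\theta+\sum|w_a|^2,\qquad
\dbar V_0=\sum\left(v_a\dbar W_a+\dbar v_a\otimes w_a\right).
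$$
The $v_a$ depend only on $(X,L,\psi)$. Summing \eqref{min} over $a$, we get
$$
\int_X\left(|V_0|^2_\theta+\epsilon|\dbar V_0|^2\right)\beta\,\omega_n\leq\tr\Theta
$$
for some $\epsilon>0$ depending only on these data. This gives
$\tr\Theta\geq c\|\K\|_\beta^2$ by Cauchy's inequality, and \eqref{opt} with
$b=\beta$ gives \eqref{trace}. Sharpness is proved in section 5.3.

\section{The singular case}

We use the notation of Theorem 1.3. For almost all $t$, the fiber $E_t$ consists
of all sections over $X_t$ of finite $\phi$-norm. This is a standard consequence
of the theorems of Ohsawa-Takegoshi and Fubini, see \cite{PT}. The statement is
local, so we shrink the base when convenient and discard discrete subsets of it.

Choose a relatively very ample bundle $A$ such that $\LL+A$ has a smooth metric
$\psi'$ of curvature at least $2\omega$. Take a general section $\sigma$ of $A$,
whose divisor $H$ is smooth, transverse to the fibers and not charged by
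$\theta$. Put $\phi'=\phi+\log|\sigma|^2$; we may assume $\phi'\leq\psi'$.
Multiplication by $\sigma$ makes $E$ a subbundle of $E'=p_*(K_{\X/Y}+\LL+A)$
outside a discrete set. For almost all $t$ it identifies $E_t$ isometrically
with the elements of $E'_t$ of finite $\phi'$-norm. We may assume that $\xi$ has
no zeros, and we extend it to a holomorphic section of $(E')^*$.

\begin{lma}
There are smooth metrics $\phi_j$ with $\phi'\leq\phi_j\leq\psi'+1$, converging
pointwise to $\phi'$, whose curvatures satisfy $\theta_j\geq0$ on $\X$ and
$\theta_j\geq\omega$ on fibers. Moreover
$\phi_j\leq\psi+\log|\sigma|^2+o(1)$ locally uniformly outside $H$.
\end{lma}

\begin{proof}
The bounded metrics $\tilde\phi_j=(1-1/j)\max(\phi',\psi'-j)+\psi'/j$ decrease
to $\phi'$. Their curvature is at least $2\omega/j$ on $\X$, and at least
$(1+1/j)\omega$ on almost all fibers. We smooth them by the method of B\l ocki
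and Ko\l odziej, \cite{BK}. They show that the convolutions of a bounded
plurisubharmonic function with a radial kernel, taken in two holomorphic charts,
have a difference that tends to zero locally uniformly with the radius.

Take finitely many charts $U_\alpha$ with coordinates $(t,z)$, and smooth
functions $\zeta_\alpha\leq0$, equal to $-1$ near $\partial U_\alpha$ and to $0$
on smaller sets that still cover. In $U_\alpha$, convolve the weight of
$\tilde\phi_j$ and add $\epsilon\zeta_\alpha$. Let $\phi_j$ be the regularized
maximum of these local metrics, with parameter $\epsilon/4$. If first $\epsilon$
and then the radius are small, $\phi_j$ is smooth and each local metric
satisfies both curvature inequalities. So does $\phi_j$, since its complex
Hessian dominates a convex combination of theirs. We also have
$\phi_j\geq\tilde\phi_j$, and can arrange that
$$
(\phi_j-\psi')(x)\leq1/j+\sup_{B(x,1/j)}(\tilde\phi_j-\psi').
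$$
The remaining assertions follow from this and upper semicontinuity.
\end{proof}

Suppose first that $V$ is tangent to $H$. Put
$$
\lambda_j(t)=\frac{\partial^2}{\partial t\,\partial\bar t}\log\|\xi\|^2_{\phi_j},
\qquad I_j(t)=\int_{X_t}\left(|V|^2_{\theta_j}+|\dbar V|^2\right)\omega_n,
$$
and $\rho=\|\xi\|^2_\phi/\|\xi\|^2_\psi$. We claim that for almost all $t$ we
have $\|\xi\|_{\phi_j}\to\|\xi\|_\phi$, and for all $d'>d$ and $R>0$
\be\label{liminf}
\liminf_j\,(d'I_j+R\lambda_j)\geq(\log(R\rho)-C_t)\|\K_t\|^2,
\ee
where $C_t$ is the constant of Proposition 3.1 for $X_t$, with $b=\epsilon=1$.

Fix $t$, and let $u_j\in E'_t$ be the unit vector for $\phi_j$ with
$\xi(u_j)=\|\xi\|_{\phi_j}$. These vectors are bounded. By Fatou's lemma any
limit of them has the form $\sigma u$ with $\|u\|_\phi\leq1$. Since
$\|\xi\|_{\phi_j}\geq\|\xi\|_\phi$, it follows that
$\|\xi\|_{\phi_j}\to\|\xi\|_\phi=\xi(u)$. In particular $\|u\|^2_\psi\geq\rho$.

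For \eqref{liminf} we may pass to a subsequence realizing the lower limit, along
which $I_j$, $\lambda_j$ and $u_j$ converge to finite limits. The usual formula
for the Laplacian of the logarithm of a norm gives
$\lambda_j\geq\langle\Theta^{E',\phi_j}u_j,u_j\rangle$. By \eqref{min} there are
lifts $V_j$ over $\{u_j\neq0\}$ with
$$
\int_{X_t}\left(|V_j|^2_{\theta_j}+|\dbar V_j|^2\right)|u_j|^2_{\phi_j}\omega_n
\leq\lambda_j.
$$
Put $F_j=|V|_{\theta_j}$ and $G_j=|V_j|_{\theta_j}$. As $\theta_j\geq\omega$ on
$X_t$, we have $|V_j-V|\leq F_j+G_j$. On compact subsets of $\{\sigma u\neq0\}$
we have $|u_j|^2_{\phi_j}\geq(1-o(1))|u|^2_\psi$. Hence, after extraction, $F_j$,
$G_j$, $V_j$ and $\dbar V_j$ converge weakly in $L^2_{loc}$ there, to $F$, $G$,
$V_\infty$ and $\dbar V_\infty$. By convexity $|V_\infty-V|\leq F+G$, and
$$
\int(F^2+|\dbar V|^2)\omega_n\leq\lim I_j,\qquad
\int(G^2+|\dbar V_\infty|^2)|u|^2_\psi\,\omega_n\leq\lim\lambda_j.
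$$
A $\dbar$-equation between square integrable forms extends across analytic
sets, so $V_\infty$ and $\dbar V_\infty$ are in $L^2_{loc}$ on all of
$\{u\neq0\}$. Proposition 3.1, applied to $u/\|u\|_\psi$ with
$e^\Lambda=R\rho$, now gives \eqref{liminf}.

The subharmonic functions $\log\|\xi\|^2_{\phi_j}$ are bounded above and converge
almost everywhere to a finite limit, so they converge in $L^1_{loc}$. Thus
$\lambda_j$ converges weakly to the first measure in the theorem. Likewise $I_j$
converges weakly to the measure defining $I(t)$, because
$\theta_j\to\theta+2\pi[H]$ and $V$ is tangent to $H$. Fatou's lemma and
\eqref{liminf} give
$$
d'I(t)+R\left(i\ddbar\log\|\xi\|^2_\phi\right)_{ac}
\geq(\log(R\rho)-C_t)\|\K_t\|^2
$$
almost everywhere. This holds simultaneously for all rational $d'>d$ and $R>0$,
hence for $d'=d$ and all $R>0$. Choosing $\log(R\rho)$ as we chose $\Lambda$ for
\eqref{opt}, we obtain the theorem.

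If $V$ is arbitrary, take a smooth lift $V'$ tangent to $H$ and apply the result
to $V'+\chi_\nu(V-V')$. Here $\chi_\nu=\chi(-\nu^{-1}\log|\sigma|^2)$ as in
section 2.3, for a smooth metric on $A$ with $|\sigma|\leq1$. Since $\theta$ does
not charge $H$, the measures defining $I(t)$ converge in total variation as
$\nu\to\infty$. Their densities then converge almost everywhere along a
subsequence, and Theorem 1.3 follows.

\section{The rate of decay}

We return to admissible metrics on a fixed family with $\K\neq0$.

\subsection{Symmetric currents on a hypersurface}
Given numbers $R_j\geq2$, call a sequence of distributions $T_j$ {\it negligible}
if for each compact set there are $l$, $C$ and $\alpha>0$ such that
$$
|T_j(q)|\leq CR_j^{-\alpha j}\|q\|_{C^l}
$$
for all $q$ supported in it. This property is preserved by differentiation, and
by multiplication by sequences bounded in $C^\infty_{loc}$. A constant sequence
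is negligible only if it is zero. The next lemma passes from one multiplier to
another by differentiation, an idea familiar from Kohn's work \cite{K}. We denote
the Levi-Civita connection by $\nabla$.

\begin{lma}
Let $(z,w_1,\dots,w_{n-1})$ be coordinates on $U\subset X$, and assume that some
component $\nabla^2z(\partial/\partial w_k,\partial/\partial w_l)$ has no zeros in
$U$. Let $g_j=z-a_j(w)$, where $a_j$ is holomorphic and tends to $0$ locally
uniformly. Let $B_j$ be $\dbar$-closed symmetric $(0,1)$-currents with values in
$T_X$. If $\bar g_jB_j$ is negligible, then so is $B_j$.
\end{lma}

The first assumption holds near any point where the second fundamental form of
$\{z=0\}$ is nonzero.

\begin{proof}
We drop the index $j$, lower the vector index, and write $\equiv$ for equality
modulo negligible sequences. That $B$ is closed means that
\be\label{cod}
(\nabla_{\bar P}B)(\bar S,\bar Q)=(\nabla_{\bar S}B)(\bar P,\bar Q)
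\ee
for all $(1,0)$-fields. Let $P,S_1,\dots,S_{n-1}$ be the frame dual to
$dg,dw_1,\dots,dw_{n-1}$. By \eqref{cod},
$$
B(\bar S_k,\bar Q)=(\nabla_{\bar P}(\bar gB))(\bar S_k,\bar Q)
-(\nabla_{\bar S_k}(\bar gB))(\bar P,\bar Q)\equiv0
$$
for all $k$. By symmetry, $B\equiv s\,d\bar g\otimes d\bar g$ with
$s=B(\bar P,\bar P)$. Insert this in \eqref{cod} with $S=S_k$ and $Q=S_l$. The
left hand side is $\equiv0$ and the right hand side is
$\equiv s\,\overline{\nabla^2g(S_k,S_l)}$. For suitable $k,l$ the last factor
converges smoothly to a function without zeros. Hence $s\equiv0$.
\end{proof}

\begin{lma}
Let $u$, $r$ and $f$ be as in \eqref{gamma}, and let $Z$ be the union of the
components of $\{u=0\}$ on which $r\not\equiv0$. Locally $Z$ is a union of smooth,
totally geodesic, pairwise transverse branches $\{z_i=0\}$. The function $f$ is
bounded, and smooth outside $Z$. The lift $V=V_\phi-\grad f$ is meromorphic, and
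$V-\sum v_i/z_i$ is holomorphic for some local holomorphic vector fields $v_i$.
If $u$ vanishes to order $\nu_i$ on the branch $\{z_i=0\}$, then
$|v_i|=\nu_i|r||dz_i|$ there.
\end{lma}

\begin{proof}
The current $B=r\mu_u=\dbar V$ is closed and symmetric. Near a regular point of
the set $\{u=0\}$, with reduced equation $z=0$, we have $\bar zB=0$ and hence
$d\bar z\wedge B=0$. So $B=v\otimes\dbar(1/z)$, and $v$ is holomorphic along the
hypersurface since $B$ is closed. Comparison with the definition of $\mu_u$ gives
$|v|=\nu|r||dz|$. By Lemma 5.1, $v=0$ wherever the second fundamental form is
nonzero. Thus the regular part of $Z$ is totally geodesic.

Let $n\ge 2$ and let $Z'$ be a local irreducible component of $Z$ at $x_0$. A
geodesic that starts tangentially from a nearby regular point $x$ stays in $Z'$
until it meets the singular set. That set has real codimension at least two in
$Z'$, so almost all such geodesics miss it. Hence $Z'$ contains the exponential
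of a ball in $T_xZ'$, of radius independent of $x$. This is a smooth manifold of
the same dimension as $Z'$, so it is complex, and by irreducibility it coincides
with $Z'$ near $x_0$. The branches are therefore smooth. Two of them that are
tangent at a point contain the same geodesics and coincide.

On each branch $v$ is square integrable and holomorphic outside a proper
analytic subset. It is therefore holomorphic, and we extend it locally to a field
$v_i$. Then $\dbar(V-\sum v_i/z_i)=0$. Finally, symmetry says that along the
branch the $(0,1)$-form obtained by lowering the index of $v_i$ is
$a_i\,d\bar z_i$, with $a_i$ smooth. So $\dbar(f+\sum a_i\bar z_i/z_i)$ is locally
bounded, and hence so is $f$.
\end{proof}

\subsection{The exponent}
We first construct metrics with small curvature.

\begin{prop}
Let $u$, $r$ and $f$ be as in \eqref{gamma}, and put $V_0=V_\phi$. For large
$\Lambda$ there are admissible metrics $\phi_\Lambda$ with
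$\lambda(\phi_\Lambda)\leq Ce^{-\Lambda}$ such that, for any smooth $b>0$,
\be\label{en}
\int_X\left(|V_0|^2_{\theta_\Lambda}+|\dbar V_0|^2\right)b\,\omega_n
\leq\Lambda\int|r|^2b\,d\mu_u+O(1).
\ee
\end{prop}

\begin{proof}
With the notation of Lemma 5.2, let $\delta_i$ be the distance to a branch and put
$\epsilon_i=e^{-\Lambda/(2\nu_i)}$. Take a smooth function $0\leq\zeta\leq1$ with
$\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. For large $\Lambda$, the
product $\zeta_\Lambda=\prod\zeta(\delta_i/\epsilon_i)$ over the branches passing
near a point is a well defined smooth function on $X$. Let $\phi_\Lambda$ be given
by Lemma 2.2 for the function $\zeta_\Lambda f$. By \eqref{pyth},
$$
|V_0|_{\theta_\Lambda}=|\grad(\zeta_\Lambda f)|,\qquad
|V|_{\theta_\Lambda}=|\grad((1-\zeta_\Lambda)f)|.
$$
By Lemma 5.2 both are $O(\sum1/\delta_i)$ near $Z$.

The section $W=uV$ is holomorphic. The function $|W|_{\theta_\Lambda}$ vanishes
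outside the tubes $\{\delta_i<2\epsilon_i\}$, and is $O(\delta_i^{\nu_i-1})$ in
such a tube. So \eqref{min} gives
$\langle\Theta u,u\rangle\leq C\sum\epsilon_i^{2\nu_i}\leq C'e^{-\Lambda}$.

In \eqref{en}, by transversality, the shells
$\{\epsilon_i<\delta_i<2\epsilon_i\}$ and the cross terms in $|\sum v_i/z_i|^2$
contribute $O(1)$, and so does the smooth part of $\grad f$. After multiplying
$b$ by a partition of unity, there remain the integrals
$$
\int_{\delta_i>2\epsilon_i}\frac{|v_i|^2}{|z_i|^2}\,b\,\omega_n
=\nu_i\log\epsilon_i^{-2}\int_{z_i=0}|r|^2b\,d\mu_u+O(1),
$$
and $\nu_i\log\epsilon_i^{-2}=\Lambda$.
\end{proof}

With $b=1$ this gives $\liminf R^{-1}\log(1/\lambda_R)\geq1/\gamma$; for
$\gamma=\infty$ the inequality is trivial.

For the converse, suppose that $\limsup R^{-1}\log(1/\lambda_R)>1/\gamma'$ with
$0<\gamma'<\infty$. We have to show that $\gamma\leq\gamma'$. There are admissible
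metrics $\phi_j$ and numbers $\Lambda=\Lambda_j\to\infty$ with
$I(\phi_j)\leq\gamma'\Lambda$ and $\lambda(\phi_j)\leq e^{-\Lambda}$. We may assume
that corresponding unit eigenvectors $u_j$ converge to $u$. Let $q$ be a smooth
form with $\D^*q=0$. Then $\ell(q)=\int\langle k^{\phi_j},q\rangle\omega_n$ does not
depend on $j$. For any lift $V$ and any Lipschitz function $\tau$ with compact
support where $V$ is smooth, we write $k^{\phi_j}=\dbar V+\dbar(V_{\phi_j}-V)$ and
get from \eqref{pyth}
$$
\left|\int\langle k^{\phi_j},\tau q\rangle\omega_n\right|\leq
\int\left(|\dbar V||\tau q|
+|V|_{\theta_j}(|\dbar\tau||q|+|\tau\dbar^*q|)\right)\omega_n.
$$
Form $h$ from $u_j$. Apply this once with $\tau=h_\Lambda$ and the lift realizing
$I(\phi_j)$, and once with $\tau=\Lambda-h_\Lambda$ and the lift $W/u_j$ from
\eqref{min}. Adding and using Lemma 2.3, we find
$$
\Lambda|\ell(q)|\leq\sqrt{\gamma'\Lambda}
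\left(\Big(\Lambda\int|q|^2d\mu_{u_j}\Big)^{1/2}+C_q\right)+C_q.
$$
Since $\mu_{u_j}\to\mu_u$ weakly, $|\ell(q)|^2\leq\gamma'\int|q|^2d\mu_u$. By the
Riesz theorem there is an $r$ with $\int|r|^2d\mu_u\leq\gamma'$ such that
$T=k^\phi-r\mu_u$ annihilates all these $q$. The operator $\D^*\D$ is elliptic; let
$\mathcal G$ be its Green operator. For any smooth $q$, the form
$q-\D\mathcal G\D^*q$ lies in the kernel of $\D^*$. Hence
$T=\D(\mathcal G\D^*T)$, and $\gamma\leq\gamma'$. Together with Lemma 5.2 this
proves the first two assertions of Theorem 1.2.

\subsection{Examples where the bounds are attained}
Let $X_t=C_t\times\mathbb P^{n-1}$, where
$C_t=\mathbb C/(\mathbb Z+(i+t)\mathbb Z)$. Let $\LL$ be the sum of twice the zero
section on the first factor and $\mathcal O(n)$ on the second. Choose $\psi$ so that
$\omega$ is the product of a flat metric and a Fubini-Study metric. Then $M$ is
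the pullback of $\mathcal O_{C_0}(2\cdot0)$, it has no base points, and
$d=\int_X\omega_n$. The class $\K$ is represented by a constant form $k_0\neq0$
from $C_0$. The integral $\int\langle k,k_0\rangle\omega_n$ is the same for all
$k\in\K$, so
$$
\|\K\|_b\geq d\,|k_0|\min\sqrt b.
$$
Let $b=1$ or $b=\beta$. In both cases $b$ is an even function on $C_0$. Let $x$ be a
point where it is minimal, and let $u$ have divisor $(x)+(-x)$. The current
$k^\phi-k_0\mu_u$, for a product metric $\phi$, comes from $C_0$ and has mean zero.
On $C_0$ the operator $\D$ is a multiple of $\partial^2/\partial\bar z^2$, so by
Fourier series this current equals $\D f$ for some $f$. Proposition 5.3 thus applies
with $r=k_0$, and
$$
\int|r|^2b\,d\mu_u=d\,|k_0|^2\min b\leq\|\K\|_b^2/d.
$$
The left hand side of \eqref{en} dominates $I(\phi_\Lambda)$ if $b=1$. If $b=\beta$
it dominates $\tr\Theta$, as we see by taking $W=u_aV_0$ in \eqref{min}. So the
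exponential factor in \eqref{main}, respectively \eqref{trace}, is at least
$e^{-\Lambda-O(1)}$, while $\lambda(\phi_\Lambda)\leq Ce^{-\Lambda}$. This completes
the proof of Theorem 1.1.

\subsection{The polynomial bound}
Assume that $n\geq2$ and that no divisor in $|M|$ has a totally geodesic component.
If the last assertion of Theorem 1.2 fails, there are admissible $\phi_j$ with
$\lambda(\phi_j)\leq R_j^{-j}$, where $R_j=2+I(\phi_j)$. We may assume that
corresponding unit eigenvectors $u_j$ converge to $u$. Put $k_j=k^{\phi_j}$. Since
$k_j=\dbar V+\dbar(V_{\phi_j}-V)$ and $u_jk_j=\dbar W+\dbar(u_jV_{\phi_j}-W)$,
\eqref{min} and \eqref{pyth} give
\be\label{neg}
\|k_j\|_{H^{-1}}\leq CR_j,\qquad\|u_jk_j\|_{H^{-1}}\leq CR_j^{-j/2}.
\ee

\begin{lma}
Let $Z$ be a component of $\{u=0\}$. After passing to a subsequence, $k_j\to0$ as
distributions in a neighbourhood of some point of $Z$.
\end{lma}

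\begin{proof}
Choose a regular point of the set $\{u=0\}$, lying on $Z$, where the second
fundamental form is nonzero. Take coordinates as in Lemma 5.1, in which $u$ is a
unit times $z^\nu$. By the preparation theorem, each $u'\in E_0$ near $u$ is a unit
times a monic polynomial in $z$ of degree $\nu$, both holomorphic in $(z,w,u')$.

We first make the roots of $u_j$ holomorphic, using the ideal of Taylor
coefficients (the Bautin ideal) of a discriminant. We may assume that the largest
number $l$ of distinct roots of $u_j(\cdot,w)$, as $w$ varies, is independent of
$j$. If $y_1,\dots,y_\nu$ are the roots of $u'(\cdot,w)$, the function
$$
Q(w,u')=\sum_{|S|=l}\ \prod_{i<i'\text{ in }S}(y_i-y_{i'})^2
$$
is holomorphic, and $Q(w,u_j)\neq0$ precisely when $u_j(\cdot,w)$ has $l$ distinct
roots. Finitely many of the Taylor coefficients of $Q$ in $w$, say $Q_s(u')$,
generate the ideal of all of them in the local ring at $u$. By Krull's intersection
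theorem $Q=\sum Q_s(u')G_s(w,u')$ near $(0,u)$, with $G_s$ holomorphic. So the
functions $Q(\cdot,u_j)/\max_s|Q_s(u_j)|$ are bounded near $0$, and a subsequence
converges to a function with a nonzero Taylor coefficient. On a suitable small ball
they therefore have no zeros for large $j$. Over that ball
$$
u_j=e_j\,g_{1j}\cdots g_{\nu j},\qquad g_{ij}=z-a_{ij}(w),
$$
where the $a_{ij}$ are holomorphic and tend to $0$, and the $e_j$ converge to a unit.

Now we remove the factors one at a time. Let $g_j=g_{1j}$ and
$B_j=g_{2j}\cdots g_{\nu j}k_j$. This form is closed and symmetric, its local
$H^{-1}$-norms are $O(R_j)$, and $g_jB_j$ is negligible by \eqref{neg}. With $\zeta$
as in the proof of Proposition 5.3, put $\zeta_j=\zeta(|g_j|/\epsilon)$. For a test
form $q$ write
$$
\bar g_jq=(1-\zeta_j)\bar g_jq+g_j\cdot\zeta_j\frac{\bar g_j}{g_j}q.
$$
The first term has $H^1$-norm at most $C\epsilon\|q\|_{C^1}$. Hence, for some
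$s\geq1$ and $\alpha>0$,
$$
|(\bar g_jB_j)(q)|\leq C(R_j\epsilon+\epsilon^{-s}R_j^{-\alpha j})\|q\|_{C^s}.
$$
Choosing $\epsilon=R_j^{-\alpha j/(s+1)}$ we see that $\bar g_jB_j$ is negligible,
and by Lemma 5.1 so is $B_j$. After $\nu$ such steps we find that $k_j$ is
negligible.
\end{proof}

Pass to a subsequence that works for all components. Fix a hermitian metric on
$T_\X|_X$. Add a holomorphic vector field on $X$ to $V_{\phi_j}$, so as to get a lift
$V_j$ with $u_jV_j$ orthogonal to $u_jH^0(X,T_X)$. Let $W_j$ be the orthogonal
projection of $u_jV_j$ on $H^0(X,T_\X|_X\otimes M)$. By ellipticity and \eqref{neg},
$u_jV_j-W_j\to0$ in $L^2$. Since $dp(V_j)=\partial/\partial t$, the norms
$N_j=\|W_j\|$ are bounded from below. We may assume that $W_j/N_j\to W$. Then
$W\neq0$, $W$ is orthogonal to $uH^0(X,T_X)$, and $V_j/N_j\to W/u$ in $L^2_{loc}$
outside the zeros of $u$.

In each of the neighbourhoods from Lemma 5.4, $\dbar(V_j/N_j)\to0$. Test the
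$\bar z$-derivative against $z^s\chi(|z|/\epsilon)\tau(w)$, where $s\geq0$,
$\epsilon$ is small and fixed, and $\tau$ is arbitrary. The $\bar z$-derivative of
this test function vanishes near $z=0$, so we can pass to the limit. We find that
all negative Laurent coefficients of $W/u$ with respect to $z$ are zero. Thus $W/u$
has no pole along any component, and is a holomorphic section of $T_\X|_X$. By the
orthogonality it is not vertical, so a constant multiple of it is a holomorphic
lift. This contradicts $\K\neq0$, and Theorem 1.2 is proved.

\section{The case of a higher dimensional base}

A hermitian form on $T_0Y\otimes E_0$ is determined by its values on decomposable
tensors. So \eqref{B} gives, as in \cite{LY},
\be\label{nak}
\langle\Theta\uu,\uu\rangle=\int_X\sum c_{j\bar k}\langle u_j,u_k\rangle\,\omega_n
+\langle(\Box'+1)^{-1}\eta,\eta\rangle,\qquad\eta=\dbar\sum u_jV_j.
\ee
We identify $L$-valued $(n-1,q)$-forms with $T_X\otimes M$-valued $(0,q)$-forms. The
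symmetry of $\dbar V_j$ means that $\omega\wedge\eta=0$.

\subsection{The infimum}
On forms of degree $n$, $\Box'$ equals the $\dbar$-Laplacian, by the Kodaira-Nakano
formula. Write $\eta=\eta_h+\dbar v$ with $\eta_h$ harmonic. Then \eqref{nak} is at
least $\|\eta_h\|^2$, which does not depend on $\phi$.

Since $\Box'\eta_h=0$, the K\"ahler identities show that $\omega\wedge\eta_h$ is a
harmonic $(n,2)$-form. It is zero by Kodaira's vanishing theorem. So
$\omega\wedge v$ is a $\dbar$-closed $(n,1)$-form, and by the same theorem it is
exact. This means that $v=\grad g$ for a smooth section $g$ of $M$. Say $u_1\neq0$,
and let $\chi_\nu$ be the cut-off functions of section 2.3 for $u_1$. Apply Lemma
2.2 with $f_1=\chi_\nu g/u_1$ and the other $f_j$ equal to zero. The new metric has
$c_{j\bar k}=0$ on $X$, and its form $\eta$ is
$$
\eta_h+\dbar\grad((1-\chi_\nu)g).
$$
This tends to $\eta_h$ in $H^{-1}$, so \eqref{nak} tends to $\|\eta_h\|^2$. Part 1 of
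Theorem 1.4 follows.

\subsection{Null tensors}
Let $\tilde\A$ be the restriction to $X$ of the Atiyah bundle of $\LL$. The classes
$\hat\K_j$ are defined by the extension
$$
0\to\A\to\tilde\A\to T_0Y\otimes\mathcal O_X\to0.
$$
Tensoring with $\J_\uu$, we see that the class in part 2 vanishes if and only if
$\uu$ lifts to a holomorphic section of $\tilde\A\otimes\J_\uu$.

Fix an admissible metric, with Chern connection $\nabla^\phi$. Any smooth lift of
$\uu$ to $\tilde\A\otimes M$ can be written $\nabla^\phi_W+g$, with $g$ a section of
$M$. In a holomorphic frame $\nabla^\phi_W=W-W(\varphi)$, so the lift is holomorphic
if and only if
\be\label{hol}
\dbar W=0\quad\text{and}\quad\grad g=W-\sum u_jV_j.
\ee

Suppose $\langle\Theta\uu,\uu\rangle=0$. By \eqref{nak}, $\eta=0$, so \eqref{hol}
holds with $W=\sum u_jV_j$ and $g=0$. The coefficients of this holomorphic lift are
combinations of the $u_j$ with smooth coefficients. Taking the holomorphic parts of
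Taylor series, we see that they lie in the completion of $\J_\uu$ at each point. By
Krull's theorem they lie in $\J_\uu$, so the class vanishes.

Conversely, let $\nabla^\phi_W+g$ be a holomorphic lift to $\tilde\A\otimes\J_\uu$.
Locally $g$ is a smooth combination of the $u_j$, so a partition of unity gives
$g=-\sum u_jf_j$ with $f_j$ smooth on $X$. Apply Lemma 2.2 to these functions. By
\eqref{hol}, the new lifts $V'_j$ satisfy $\sum u_jV'_j=W$, which is holomorphic.
Both terms of \eqref{nak} then vanish for the new metric, and Theorem 1.4 is proved.

\bigskip

{\bf Remark:} Replace $L$ by a high power, which does not change $\A$ up to
isomorphism, and let $\uu=\sum_1^s\partial/\partial t_j\otimes u_j$ with generic
$u_j$.

If $s>n$, the $u_j$ have no common zero. Then $\J_\uu=\mathcal O(M)$ and
$H^1(X,\A\otimes\J_\uu)=0$. So $\uu$ is a null tensor for some admissible metric,
whatever the Kodaira-Spencer map is.

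If $s\leq n$, the Koszul complex of the $u_j$ resolves $\J_\uu$. By Serre duality
and Serre vanishing, $H^i(X,\A\otimes M^{-i})=0$ for $0<i<s$, so
$H^1(X,\A)^s\to H^1(X,\A\otimes\J_\uu)$ is injective. If one of $\K_1,\dots,\K_s$ is
nonzero, it follows that $\langle\Theta\uu,\uu\rangle>0$ for every admissible
metric.\qed

\end{document}
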